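\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Endpoint regularity for nonlocal porous medium equations]{Endpoint regularity in time and space for nonlocal porous medium type equations with rough kernels}
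\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized kinetic solutions to nonlocal porous medium type equations with $L^1$ data are shown to attain the critical orders of differentiability in time and space. No growth condition on the nonlinearity is needed. The kernel may be merely measurable whenever the critical spatial order is at most half the order of the operator, and this threshold is sharp. At the extreme integrability exponent the estimate is of weak type. The corresponding strong type estimate is proved for the solution of the fractional porous medium equation, and disproved in the class of generalized kinetic solutions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the endpoint regularity of solutions to
\begin{equation}\label{eq}
\partial_tu+L\Phi(u)=S\quad\text{in }(0,T)\times\R^d,\qquad u(0)=u_0,
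\end{equation}
with $u_0\in L^1(\R^d)$ and $S\in L^1((0,T)\times\R^d)$. Here $L$ is the self-adjoint operator of order $a\in(0,2)$ associated with the form
\[
\E(g,\phi)=\frac12\iint (g(x)-g(y))(\phi(x)-\phi(y))K(x,y)\dd x\dd y,\qquad g,\phi\in H^{a/2}(\R^d),
\]
and $m>1$ measures the degeneracy of $\Phi$. Throughout, for $p\in(1,m]$,
\[
M:=\|u_0\|_{L^1_x}+\|S\|_{L^1_{t,x}},\qquad \kappa_t:=\frac{m-p}{p(m-1)},\qquad \kappa_x:=\frac{a(p-1)}{p(m-1)}.
\]

For smooth kernels, Gess and Sauer \cite[Theorem 1.2]{GS} proved that truncated velocity averages of generalized kinetic solutions belong to $W^{\sigma_t,p}(0,T;W^{\sigma_x,p}(\R^d))$ if $\sigma_t<\kappa_t$ and $\sigma_x<\kappa_x$. For $u$ itself they bound the $p$-th power of this norm by $C(M^{m+\eps}+1)$, provided that the solution is the kinetic function of $u$ and that $|\Phi(v)|\lesssim|v|+|v|^m$. We strengthen their theorem in four ways.

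(1) The critical pair $(\kappa_t,\kappa_x)$ is attained, in a Besov space whose fine index cannot be lowered.

(2) The truncation, the growth condition and the structural condition on the solution are removed. The bound becomes $M+M^p$, and in the scale invariant cases it is linear in $M$.

(3) No regularity of the kernel is needed if $\kappa_x\le a/2$, which covers every $p$ when $m\ge2$. If $\kappa_x>a/2$, the result fails for measurable kernels, and H\"older continuity suffices.

(4) We decide whether the endpoint estimate for $p=m$ is of strong type, both for the fractional porous medium equation and for the class of generalized kinetic solutions.

Our standing hypotheses are the following, for some $\Lambda\ge1$.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item $K$ is measurable and symmetric, and $\Lambda^{-1}\le K(x,y)|x-y|^{d+a}\le\Lambda$.
\item $\Phi\in W^{2,1}_{\rm loc}(\R)$, $\Phi(0)=0$, and $b:=\Phi'\ge0$ satisfies, for all $\delta>0$,
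\[
|\{b\le\delta\}|\le\Lambda\delta^{\frac1{m-1}},\qquad \int_{\{b\le\delta\}}|b'|\dd v\le\Lambda\delta.
\]
\end{enumerate}
\end{assumption}

In part of the range we also use the condition
\begin{equation}\label{H}\tag{H}
|K(x+h,y+h)-K(x,y)|\le\Lambda|h|^{a/2}|x-y|^{-d-a}.
\end{equation}
Assumption 1.1 of \cite{GS}, with $K(x,y)=k(x,y-x)$, implies both Assumption \ref{ass} and \eqref{H}. Indeed, the bound on $b'$ follows from their condition $\#\{b=\delta\}\le C$ by the coarea formula. For $a\ge1$ the operator is written in \cite{GS} with a gradient compensator and is treated as symmetric; we always mean the symmetric operator. The model case is
\begin{equation}\label{pme}
\partial_tu+(-\Delta)^{a/2}u^{[m]}=S,\qquad u(0)=u_0,\qquad u^{[m]}:=|u|^{m-1}u.
\end{equation}

The proofs rest on three ideas.

(1) As in \cite{GS}, we decompose velocities along the level sets of $b$ and use only that the kinetic measure is bounded in $v$. However, we localize frequencies with the semigroup $e^{-rL}$ in place of the Fourier transform. The kinetic operator can then be inverted exactly, so the superlinear remainders of a parametrix never appear. The regularity of $K$ enters only through a linear heat kernel estimate.

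(2) For $p=m$, each dyadic range of velocities may contribute the same amount, and averaging cannot sum these contributions. For \eqref{pme} we use the entropy of $u$ relative to its own local mean. It bounds the sum of the oscillations over arbitrarily many small scales by the oscillation at larger scales, and a pigeonhole argument closes the estimate.

(3) The irregular kernels are obtained from the Hahn--Banach theorem, after prescribing the solution.

We extend $u$ by zero to $t\notin(0,T)$ and write $D_\tau u=u(\cdot+\tau,\cdot)-u$ and $\Delta_hu=u(\cdot,\cdot+h)-u$. The spaces $S^{(\kappa_t,\kappa_x)}_{p,\infty}B$ of dominating mixed smoothness are recalled in Section \ref{s:prelim}.

\begin{thm}\label{main}
Let Assumption \ref{ass} hold, let $f$ be a generalized kinetic solution to \eqref{eq} (Definition \ref{def}), and put $u=\int f\dd v$. Let $p\in(1,m]$, and suppose that $\kappa_x\le a/2$ or that \eqref{H} holds.
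\begin{enumerate}
\item If $p<m$, then
\[
\|u\|^p_{S^{(\kappa_t,\kappa_x)}_{p,\infty}B}\lesssim M+M^p .
\]
In particular, the same bound holds in $W^{\sigma_t,p}(0,T;W^{\sigma_x,p}(\R^d))$ for $0\le\sigma_t<\kappa_t$, $0\le\sigma_x<\kappa_x$.
\item If $p=m$, then for $0\le\sigma_x<a/m$
\[
\sup_{0<|h|\le1}|h|^{-a}\|\Delta_h^2u\|^m_{L^{m,\infty}_{t,x}}+\|u\|^m_{L^m(0,T;W^{\sigma_x,m}(\R^d))}\lesssim M+M^m .
\]
\item If $\kappa_x\le a/2$, or if $K$ depends only on $x-y$, then for all $\tau>0$ and $h\in\R^d$
\[
\|D_\tau\Delta_h^2u\|_{L^p_{t,x}}^p\lesssim M\tau^{p\kappa_t}|h|^{p\kappa_x}\quad(p<m),\qquad
\|\Delta_h^2u\|_{L^{m,\infty}_{t,x}}^m\lesssim M|h|^a\quad(p=m).
\]
\end{enumerate}
The constants depend only on $d,a,m,p,\Lambda$, and in \textup{(i)} and \textup{(ii)} also on $T,\sigma_t,\sigma_x$.
\end{thm}

For bounded integrable data, \eqref{pme} has a unique distributional solution in $L^1\cap L^\infty$ \cite{dTEJa,dTEJb}, and the solution map is an $L^1$ contraction. By \emph{the solution} to \eqref{pme} we mean the continuous extension of this map to $L^1$ data. This is the kinetic solution considered in \cite{AAO,GS}.

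\begin{thm}\label{strong}
Let $a\in(0,2)$, $m>1$ and $\mu\in(0,m]$. The solution to \eqref{pme} satisfies
\[
\int_0^T\!\!\int_{\R^d}|\Delta_h^2u^{[\mu]}|^{m/\mu}\dd x\dd t\le C(d,a,m,\mu)\,M|h|^a\qquad\text{for all }h\in\R^d.
\]
\end{thm}

The case $\mu=1$ is the strong type endpoint. The case $\mu=m$ is a nonlinear maximal $L^1$-regularity estimate, in which $u^{[m]}$ gains the full order $a$. Our next result shows that the two restrictions in Theorem \ref{main} are necessary.

\begin{thm}\label{sharp}\leavevmode
\begin{enumerate}
\item Let $d\ge1$, $a\in(0,2)$ and $\sigma>a/2$. There are a kernel satisfying Assumption \ref{ass}\textup{(i)} and a function $0\le w\in C_c\cap H^{a/2}$ with $Lw\in L^1\cap L^\infty$ and $w\notin W^{\sigma,1}$, with the following property. For every $\Phi$ as in Assumption \ref{ass}\textup{(ii)}, the kinetic function of $u=\Phi^{-1}(w)$ is a stationary generalized kinetic solution with $S=Lw$, and $u\notin W^{\sigma,p}$ for all $p\ge1$.
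\item Let $d>a$ and $m>1$. Among the generalized kinetic solutions to \eqref{pme} with $T=M=1$, the quantity $\sup_{0<|h|\le1}|h|^{-a}\|\Delta_h^2u\|_{L^m_{t,x}}^m$ is unbounded.
\end{enumerate}
\end{thm}

Finally, solutions exist in the generality of Theorem \ref{main}. Let $\chi(u,v)=\1_{v<u}-\1_{v<0}$ denote the kinetic function.

\begin{thm}\label{exist}
Under Assumption \ref{ass}, problem \eqref{eq} has a generalized kinetic solution of the form $f=\chi(u,v)$.
\end{thm}

The solutions that we construct for Theorem \ref{sharp}(ii) are not of this form. So generalized kinetic solutions are indeed non-unique, a possibility left open in \cite{GS}. We do not know whether Theorem \ref{strong} with $\mu=1$ extends to entropy solutions for all kernels and nonlinearities in Theorem \ref{main}(ii).

\medskip
\textbf{Discussion of the literature:}
Velocity averaging was applied to the porous medium equation by Tadmor and Tao \cite{TT}. The optimal open range of exponents was reached in \cite{Ges,GST} for the local equation, and in \cite{GS}, the work closest to ours, for the nonlocal one. The nonlocal kinetic formulation used here is that of \cite{AAO}. Heat kernel representations of the kinetic equation were used for the Laplacian by Bruno, Gess and Weber \cite{BGW} and by Tempelmayr and Weber \cite{TW}. For rough kernels, existence and H\"older continuity of weak solutions are studied in \cite{dPQR}; see also \cite{KLP}. The linear prototype of Theorem \ref{strong} is the maximal regularity theory of Da Prato and Grisvard \cite{DPG}.

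Solutions to linear equations with measurable kernels have slightly more than $a/2$ derivatives \cite{KMS,ABES}, and more regular kernels yield more \cite{Coz,Now}. Limits to this self-improvement were exhibited in \cite{BDKL}, by solutions with a point singularity which lie in $W^{1,1}_{\rm loc}$. Theorem \ref{sharp}(i) shows that no gain over $a/2$ is uniform in the ellipticity constant, even when it is measured in $L^1$.

\section{Preliminaries, Function Spaces and Heat Kernels}\label{s:prelim}

We write $\jp x=(1+|x|^2)^{1/2}$, and $\|\cdot\|_q$ is the $L^q$ norm in all variables. The notation $A\lesssim B$ means $A\le CB$, and $A\sim B$ means $A\lesssim B\lesssim A$. For $g$ on $\R^{1+d}$ set
\[
\|g\|_X:=\|g\|_p+\sup_{0<\tau\le1}\tau^{-\kappa_t}\|D_\tau g\|_p,\qquad
\|g\|_{S^{(\kappa_t,\kappa_x)}_{p,\infty}B}:=\|g\|_X+\sup_{0<|h|\le1}|h|^{-\kappa_x}\|\Delta_h^2g\|_X .
\]
For $1<p<m$ this is the usual description by differences \cite[Chapter 2]{ST}. Integration in $\tau$ and $h$ gives the embedding into $W^{\sigma_t,p}(\R;W^{\sigma_x,p})$ for $\sigma_t<\kappa_t$, $\sigma_x<\kappa_x$.

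Let $P_t=e^{-tL}$. By Chen and Kumagai \cite{CK03,CK08}, under Assumption \ref{ass}(i) the semigroup has a continuous symmetric kernel $p_t$, it satisfies $P_t1=1$, and
\begin{equation}\label{CK}
p_t(x,y)\sim t\,(t^{1/a}+|x-y|)^{-d-a}\qquad(t>0),
\end{equation}
with constants depending only on $d,a,\Lambda$. The rescaling $K\mapsto R^{d+a}K(R\,\cdot,R\,\cdot)$ preserves Assumption \ref{ass}(i). It preserves \eqref{H} if $R\le1$, and for all $R$ if $K$ depends only on $x-y$.

The next lemma is a known consequence of \eqref{CK}, compare \cite{DR}. Put $\varpi(x)=\jp x^{-d-a/2}$.

\begin{lem}\label{analytic}
For $n\ge0$, the kernel of $(tL)^nP_t$ is bounded by $C_nt^{-d/a}\varpi(t^{-1/a}(x-y))$. In particular, these operators are bounded on $C_0(\R^d)$ and on $L^q$, $1\le q\le\infty$, uniformly in $t$.
\end{lem}

\begin{proof}
By scaling it suffices to consider $t\in[1,2]$. There the spectral theorem bounds
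\[
\partial_t^Np_t(x,y)=\big\langle(-L)^NP_{t-1/2}\,p_{1/4}(x,\cdot),\,p_{1/4}(y,\cdot)\big\rangle_{L^2}
\]
by $C_N$. Interpolation between $C^0([1,2])$ and $C^N([1,2])$ gives $|\partial_t^np_t(x,y)|\lesssim\jp{x-y}^{-(d+a)(1-n/N)}$. Take $N$ large.
\end{proof}

Our frequency localization is $\Pi_r:=(rL)^2P_r$. Since $\frac{\mathrm d}{\mathrm dr}(1+2rL)P_{2r}=-4r^{-1}P_r\Pi_r$, we have
\begin{equation}\label{repro}
g=4\int_0^\infty P_r\Pi_rg\,\frac{\mathrm dr}r\qquad(g\in L^1),
\end{equation}
as an improper integral in $L^1+L^\infty$. The following lemma turns bounds on $\Pi_rg$ into differentiability.

\begin{lem}\label{transfer}
There is $\gamma=\gamma(d,a,\Lambda)>a/2$ such that, for $1\le q<\infty$ and $r>0$,
\begin{equation}\label{tr}
\|\Delta_h^2P_r\|_{L^q\to L^q}\lesssim\min\{1,|h|r^{-1/a}\}^{\gamma_q},\qquad\gamma_q:=\gamma\min\{1,2/q\}.
\end{equation}
Under \eqref{H} one may take $\gamma=a$ for $r\le1$. If $K$ depends only on $x-y$, one may take $\gamma=a$ for all $r$.
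\end{lem}

\begin{proof}
By scaling we may assume $r=1$, and clearly also $|h|\le1$. Let $\zeta_j=\zeta_0(\cdot-j)$, $j\in\Z^d$, be a partition of unity with $\zeta_0\in C_c^\infty$. We claim that $g=p_1(\cdot,y_0)$ satisfies
\begin{equation}\label{loc}
\|\Delta_h^2(\zeta_jg)\|_2\lesssim|h|^\gamma\varpi(j-y_0).
\end{equation}
For $q\le2$, bounded overlap and Young's inequality then give
\[
\|\Delta_h^2P_1\phi\|_q^q\lesssim\sum_j\|\Delta_h^2(\zeta_jP_1\phi)\|_2^q\lesssim|h|^{\gamma q}\sum_j(\varpi*|\phi|)(j)^q\lesssim|h|^{\gamma q}\|\phi\|_q^q .
\]
The case $q>2$ follows by interpolation with the trivial bound on $L^\infty$.

\step{Step 1: Localization.} Write $\zeta=\zeta_j$ and $A=\varpi(j-y_0)$. Let $K_0=K\1_{|x-y|<1}$, with form $\E_0$ and operator $L_0$. The operator $L-L_0$ is bounded on $L^2$. By Lemma \ref{analytic} and $\jp\cdot^{-d-a}*\varpi\lesssim\varpi$, we have $|g|+|L_0g|\lesssim\varpi(\cdot-y_0)$. For $\phi\in H^{a/2}$,
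\begin{equation}\label{comm}
\E_0(\zeta g,\phi)=\int\zeta\phi\,L_0g+\frac12\iint(\zeta(x)-\zeta(y))\big(g(y)\phi(x)-g(x)\phi(y)\big)K_0 .
\end{equation}
For $\phi=\zeta g$ the last integrand is $(\zeta(x)-\zeta(y))^2g(x)g(y)K_0$, so $\|\zeta g\|_{H^{a/2}}\lesssim A$. The same holds for a larger cutoff. Hence $g$ is $O(A)$ in $L^\infty\cap H^{a/2}$ on the $1$-neighbourhood of $\supp\zeta$.

\step{Step 2: Measurable kernels.} In \eqref{comm} write
\[
g(y)\phi(x)-g(x)\phi(y)=(g(y)-g(x))\phi(x)+g(x)(\phi(x)-\phi(y)).
\]
Cauchy--Schwarz gives $|\E_0(\zeta g,\phi)|\lesssim A\|\phi\|_{H^s}$ for $(a-1)_+<s<a/2$. Thus $\|(1+L)(\zeta g)\|_{H^{-a/2+\eps}}\lesssim A$ for small $\eps>0$. For $0<\eps\le\eps_0(d,a,\Lambda)$, the operator $(1+L)^{-1}$ maps $H^{-a/2+\eps}$ to $H^{a/2+\eps}$, with a bound depending only on $d,a,\Lambda$. This is \cite[Proposition 3.4]{ABES}, whose proof by \v{S}ne\u{\i}berg's theorem is valid in every dimension. We obtain \eqref{loc} with $\gamma=a/2+\eps$.

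\step{Step 3: H\"older kernels.} By \eqref{H} and symmetry, $|K(x,x+y)-K(x,x-y)|\le\Lambda|y|^{-d-a/2}$. Hence $\int_{|x-y|>\eps}(\zeta(x)-\zeta(y))K_0\dd y$ is bounded uniformly in $x$ and $\eps$. The last term of \eqref{comm} equals
\[
\lim_{\eps\to0}\iint_{|x-y|>\eps}\phi(x)(\zeta(x)-\zeta(y))\big[g(x)+(g(y)-g(x))\big]K_0 ,
\]
and is therefore $O(A\|\phi\|_2)$. So $G=\zeta g$ satisfies $\|LG\|_2\lesssim A$. We now use difference quotients, as in \cite{Coz}. With $[\cdot]$ the $H^{a/2}$ seminorm, a change of variables and \eqref{H} give
\[
[\Delta_hG]^2\lesssim|\E(G,\Delta_{-h}\Delta_hG)|+|h|^{a/2}[G][\Delta_hG]\lesssim A|h|^{a/2}[\Delta_hG].
\]
Therefore $\|\Delta_h^2G\|_2\lesssim|h|^{a/2}[\Delta_hG]\lesssim A|h|^a$.
\end{proof}

\section{Optimality of the Endpoint via Scaling}

Let $\vartheta=d(m-1)+a$, and let $U(t,x)=t^{-d/\vartheta}F(t^{-1/\vartheta}x)$ be the Barenblatt solution to \eqref{pme} with $S=0$ and unit mass \cite{Vaz}. It is shown in \cite[Section 3]{GS} that $U^\mu\notin L^{m/\mu}(0,T;\dot W^{a\mu/m,m/\mu})$ for $\mu\in[1,m]$. So the supremum over $h$ in Theorem \ref{strong} cannot be replaced by the corresponding Sobolev norm. Similarly, the fine index $\infty$ in Theorem \ref{main}(i) cannot be lowered.

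\begin{prop}
Let $1<p<m$ and $1\le q<\infty$. The solutions $u_s=U(s+\cdot,\cdot)$ have $M=1$, and
\[
\lim_{s\downarrow0}\int_0^{T/2}\!\!\int_{|h|<1}\Big(\tau^{-\kappa_t}|h|^{-\kappa_x}\|D_\tau\Delta_h^2u_s\|_{L^p((0,\tau)\times\R^d)}\Big)^q\frac{\mathrm dh}{|h|^d}\frac{\mathrm d\tau}\tau=\infty .
\]
\end{prop}

\begin{proof}
Let $\Theta(\tau,h)$ be the expression in parentheses for $s=0$. It is positive, because $D_\tau U(t)\ne0$ and $\Delta_h^2$ is injective on $L^1$. We have $U(t,x)=\lambda^dU(\lambda^\vartheta t,\lambda x)$ and $d(p-1)+\vartheta(p\kappa_t-1)+p\kappa_x=0$. Hence $\Theta(\lambda^\vartheta\tau,\lambda h)=\Theta(\tau,h)$. The measure is invariant under the same dilations, so the integral diverges for $s=0$. Fatou's lemma concludes the proof.
\end{proof}

\section{An Averaging Lemma}

Call $\psi(t,x,v)$ \emph{admissible} if $\psi=P_s\varphi$ for some $s>0$ and some $\varphi\in C^1([0,T]\times\R_v;C_0(\R^d))$ that vanishes for large $|v|$.

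\begin{lem}\label{av}
Let Assumption \ref{ass} hold. Let $f\in L^1((0,T)\times\R^d\times\R)$ satisfy $|f|\le1$ and
\begin{equation}\label{dual}
\Big|\int f\,(-\partial_t\psi+bL\psi)\Big|\le2M\sup|\psi|+M\int_\R\sup_{t,x}|\partial_v\psi|\dd v
\end{equation}
for all admissible $\psi$. Then $u=\int f\dd v$ satisfies, for all $r,\tau>0$ and $1<p<m$,
\begin{equation}\label{avest}
\|D_\tau\Pi_ru\|_p^p\lesssim M\tau^{\frac{m-p}{m-1}}r^{\frac{p-1}{m-1}},\qquad\|\Pi_ru\|_{L^{m,\infty}}^m\lesssim Mr .
\end{equation}
\end{lem}

\begin{proof}
Choose $\theta\in C_c^\infty((1/2,2))$ with $\sum_{k\in\Z}\theta(2^{-k}\beta)=1$ for $\beta>0$, and put $u_k=\int\theta(2^{-k}b(v))f\dd v$. Since $\{b=0\}$ is a null set, $u=\sum_ku_k$ in $L^1$. We show
\begin{equation}\label{blocks}
\|\Pi_ru_k\|_\infty\lesssim2^{\frac k{m-1}},\qquad\|\Pi_ru_k\|_1\lesssim Mr2^{-k},\qquad\|D_\tau\Pi_ru_k\|_1\lesssim M\tau .
\end{equation}
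The first bound follows from $|u_k|\lesssim|\{b\le2^{k+1}\}|$. Put $\delta=2^k$.

\step{Step 1: Test functions depending on $b(v)$.} Let $\Psi(t,x,\beta)$ be admissible and supported in $\delta/2\le\beta\le2\delta$. The set $\{b\le3\delta\}$ is bounded. Indeed, $\{b\le4\delta\}$ has finite measure, and every passage of $b$ from $3\delta$ to $4\delta$ contributes at least $\delta$ to $\int_{\{b\le4\delta\}}|b'|$. Let $I$ be a compact interval containing this set in its interior, and let $b_j\to b$ in $W^{1,1}(I)$ with $b_j$ smooth. For large $j$ the function $\1_I(v)\Psi(t,x,b_j(v))$ is admissible and vanishes where $b>3\delta$. Passing to the limit in \eqref{dual} and using Assumption \ref{ass}(ii), we get
\begin{equation}\label{dual2}
\Big|\int f\,\big[(-\partial_t+\beta L)\Psi\big]_{\beta=b(v)}\Big|\lesssim M\sup\big(|\Psi|+\delta|\partial_\beta\Psi|\big).
\end{equation}

\step{Step 2: Exact inversion.} For $\phi\in C_c^\infty(\R^{1+d})$ take
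\[
\Psi(t,\cdot,\beta)=\theta(\beta/\delta)\int_0^\infty P_{s\beta}\Pi_r\phi(t+s)\dd s .
\]
Then $(-\partial_t+\beta L)\Psi=\theta(\beta/\delta)\Pi_r\phi$, so the left side of \eqref{dual2} is $|\int\phi\,\Pi_ru_k|$. Put $E_i(s)=(sL)^iP_s\Pi_r$ for $i=0,1$. The right side of \eqref{dual2} is at most
\[
CM\max_{i=0,1}\ \sup_{\delta/2\le\beta\le2\delta}\ \sup_t\Big\|\int_0^\infty E_i(s\beta)\phi(t+s)\dd s\Big\|_\infty .
\]
By Lemma \ref{analytic}, in the operator norm of $L^\infty$,
\[
\|E_i(s)\|\lesssim r^2(r+s)^{-2},\qquad\|E_i'(s)\|\lesssim r^2(r+s)^{-3}.
\]
The first bound gives $|\int\phi\,\Pi_ru_k|\lesssim Mr\delta^{-1}\|\phi\|_\infty$. If we replace $\phi$ by $\partial_t\phi$ and integrate by parts in $s$, the two bounds give $|\int\partial_t\phi\,\Pi_ru_k|\lesssim M\|\phi\|_\infty$. This proves \eqref{blocks}.

\step{Step 3: Summation.} By \eqref{blocks},
\[
\|D_\tau\Pi_ru\|_p\lesssim M^{1/p}\sum_k\Big(2^{k\frac{p-1}{m-1}}\min\{\tau,r2^{-k}\}\Big)^{1/p}.
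\]
Since $0<\frac{p-1}{m-1}<1$, the terms decay geometrically on both sides of $2^k\sim r/\tau$. This yields the first estimate in \eqref{avest}. For the second, given $\lambda>0$, choose $n$ with $2^n\sim\lambda^{m-1}$ and $\sum_{k\le n}\|\Pi_ru_k\|_\infty\le\lambda/2$. Then
\[
|\{|\Pi_ru|>\lambda\}|\le\frac2\lambda\sum_{k>n}\|\Pi_ru_k\|_1\lesssim Mr\lambda^{-m}.\qedhere
\]
\end{proof}

\section{Generalized kinetic solutions}

For a measurable kernel, $L\varphi$ need not be a function when $\varphi\in C_c^\infty$. We therefore adapt the definition from \cite[Section 5]{GS} by applying the semigroup to the test functions.

\begin{defn}\label{def}
A function $f\in L^\infty(0,T;L^1(\R^d\times\R))$ is a \emph{generalized kinetic solution} to \eqref{eq} if the following hold.
\begin{enumerate}
\item $0\le\sgn(v)f\le1$, and $\nu_{t,x}:=\delta_0-\partial_vf(t,x,\cdot)$ is a nonnegative measure for a.e.\ $(t,x)$.
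\item There is a Radon measure $q\ge0$ on $[0,T)\times\R^d\times\R$ such that
\begin{equation}\label{kin}
\int f(-\partial_t\psi+bL\psi)=\int\chi(u_0,v)\psi|_{t=0}-\int\partial_v\psi\dd q+\iint S\int\psi\dd\nu_{t,x}\dd x\dd t
\end{equation}
whenever $\psi=P_s\varphi$ with $s>0$ and $\varphi\in C_c^\infty([0,T)\times\R^d\times\R)$.
\item The $v$-marginal of $q$ has a bounded density that tends to zero as $|v|\to\infty$.
\end{enumerate}
\end{defn}

Since $f(t,x,\cdot)$ is integrable, $\nu_{t,x}$ is a probability measure.

\begin{rem}\label{compat}
In \cite{GS} the kernel is smooth and the kinetic equation is tested with $\psi\in C_c^\infty$. Every such solution satisfies Definition \ref{def}. Indeed, elliptic regularity then gives $P_sL^2\subset\bigcap_nD(L^n)\subset H^N$ for every $N$. Moreover $\|L\phi\|_\infty\lesssim\|\phi\|_{C^2}$. So one may approximate $P_s\varphi$ in $H^N_x$ by compactly supported functions.
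\end{rem}

The bounds in the next lemma are analogous to those in \cite[Section 5]{GS}.

\begin{lem}\label{basic}
A generalized kinetic solution satisfies $\|f\|_{L^\infty_tL^1_{x,v}}\le M$ and \eqref{dual}.
\end{lem}

\begin{proof}
Take $\varphi=\alpha(t)\eta(v)\zeta(x/R)$ with $0\le\alpha\le1$, $|\eta|\le1$ and $\zeta=1$ near $0$. By Lemma \ref{analytic} and $P_s1=1$, we have $P_s\zeta(\cdot/R)\to1$ and $LP_s\zeta(\cdot/R)\to0$ pointwise and boundedly as $R\to\infty$. Hence
\[
-\int\alpha'\eta f+\int\alpha\eta'\dd q\le M .
\]
By (iii) this extends to $\eta$ that are constant near $+\infty$ and near $-\infty$. If $\alpha'\le0\le\eta'$ and $\eta(0)=0$, both terms are nonnegative. Letting $\eta\to\sgn$ gives the bound on $f$. Letting $\alpha\uparrow\1_{[0,T)}$, with $\eta'$ an arbitrary smooth compactly supported probability density, shows that the density in (iii) is at most $M$.

By density, \eqref{kin} holds for $\alpha\psi$ whenever $\psi$ is admissible and $\alpha\in C_c^\infty([0,T))$. Let $\alpha\uparrow\1_{[0,T)}$ with $\alpha'\le0$. The data contribute at most $M\sup|\psi|$, and so does the term containing $\alpha'$. The term containing $q$ is bounded by the last term of \eqref{dual}.
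\end{proof}

\section{Application to nonlocal degenerate equations}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{av} and \ref{basic}, the bounds \eqref{avest} hold. In all cases of the theorem, Lemma \ref{transfer} provides $\gamma_p>\kappa_x$. For $p\ge2$ this follows from $\gamma_p>a/p\ge\kappa_x$. For $p<2$ we have either $\gamma>a/2\ge\kappa_x$ or $\gamma=a>\kappa_x$. If $p=m$, real interpolation between exponents close to $m$ shows that \eqref{tr} also holds on the normable space $L^{m,\infty}(\R^{1+d})$, with an exponent larger than $a/m$.

\step{Step 1: The scale invariant estimates.} In case (iii), \eqref{tr} is available for all $r$. For $p<m$, \eqref{repro} gives
\[
\|D_\tau\Delta_h^2u\|_p\lesssim M^{1/p}\tau^{\kappa_t}\int_0^\infty\min\{1,|h|r^{-1/a}\}^{\gamma_p}\,r^{\kappa_x/a}\,\frac{\mathrm dr}r\lesssim M^{1/p}\tau^{\kappa_t}|h|^{\kappa_x}.
\]
The same computation in $L^{m,\infty}$, without $D_\tau$, treats $p=m$.

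\step{Step 2: The full norms.} Lemmas \ref{analytic} and \ref{basic} give $\|\Pi_ru\|_\infty\lesssim Mr^{-d/a}$. For $1<p_1\le p$ with $p_1<m$, \eqref{avest} therefore yields
\[
\|D_\tau\Pi_ru\|_p^p\lesssim M^{1+p-p_1}\tau^{\frac{m-p_1}{m-1}}r^{e(p_1)},\qquad e(p_1):=\frac{p_1-1}{m-1}-\frac da(p-p_1).
\]
A function $g$ supported in $0\le t\le T$ satisfies $\|g\|_p\le(T+1)\|D_1g\|_p$. Hence
\begin{equation}\label{X}
\|\Pi_ru\|_X^p\lesssim(M+M^p)\,r^{e(p_1)}.
\end{equation}
We insert this into \eqref{repro}. For $r\ge1$ choose $p_1$ so close to $1$ that $e(p_1)<0$, and use $\|\Delta_h^2P_r\|\le\|\Delta_h^2P_1\|\lesssim|h|^{\gamma_p}$. For $r\le1$ and $p<m$ choose $p_1=p$, so that $e(p_1)=p\kappa_x/a$, and integrate as in Step 1. This proves (i).

Let $p=m$. The range $r\ge1$ is treated in the same way. For $r\le1$, the second bound in \eqref{avest} gives the weak type estimate in (ii). Using \eqref{X} with $p_1$ close to $m$ instead, we get $\|u\|_m^m+|h|^{-sm}\|\Delta_h^2u\|_m^m\lesssim M+M^m$ for $|h|\le1$ and every $s<a/m$. This gives the Sobolev estimate in (ii).
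\end{proof}

\begin{rem}
The weighted averages $\int\eta f\dd v$ of \cite{GS}, with $\eta$ smooth and $|\eta|\le1$, obey the same estimates with an additional factor $1+\|\eta'\|_1$ on the right. It suffices to multiply the test functions in Lemma \ref{av} by $\eta(v)$.
\end{rem}

\section{The strong endpoint for the fractional porous medium equation}

In this section $L=(-\Delta)^{a/2}$, with kernel $J(y)=c_{d,a}|y|^{-d-a}$, and implicit constants depend only on $d,a,m$. By Fatou's lemma it suffices to prove Theorem \ref{strong} for bounded integrable data.

We first reduce to nonnegative functions. Let $L^\eps$ have the kernel $J\1_{|y|>\eps}$, and let $u^\eps$ solve \eqref{pme} with $L^\eps$ in place of $L$. This is an ordinary differential equation in $L^1\cap L^\infty$ that obeys the maximum principle and the $L^1$ contraction. Contraction and translation invariance give equicontinuity in $x$. The equation then gives equicontinuity in $t$ and tightness. By uniqueness of bounded distributional solutions, $u^\eps\to u$ in $C([0,T];L^1)$. Kato's inequality gives
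\[
\partial_tu^\eps_++L^\eps(u^\eps_+)^m=\1_{u^\eps>0}S-k^\eps,\qquad k^\eps\ge0,
\]
and integration shows $\|k^\eps\|_1\le M$. Thus $u_+^\eps$ solves the truncated equation with a source of norm at most $2M$. In the limit, $u_+$ solves \eqref{pme} with a measure of total variation at most $2M$ as its source. The same holds for $u_-$.

For a function $u\ge0$ we write $w=u^m$ and $g=u^{m/2}$. Let $\rho(y)=c\jp y^{-d-3a/2}$, normalized by $\int\rho=1$, and put
\[
\bar u=\rho*u,\qquad V(x)=\int\rho(x-y)\,|g(y)-\bar u(x)^{m/2}|^2\dd y,
\]
\[
\varsigma=\min\{1,\bar u^{-m/2}V^{1/2}\},\qquad Y=V+\bar u^{m/2}V^{1/2}.
\]
Note that $\varsigma Y\le2V$ and $\bar u^m\varsigma^2\le V$.

\begin{lem}\label{var}
Let $0\le u\in L^1\cap L^\infty(\R^d)$, $u\ne0$.
\begin{enumerate}
\item $V(x)+|g(x)-\bar u(x)^{m/2}|^2\lesssim\int\rho(y)|\Delta_yg(x)|^2\dd y$. Each of $\bar u,V,\varsigma,Y$ takes comparable values at points of distance at most $2$.
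\item $\int\rho(x-y)|u(y)-\bar u(x)|\dd y\lesssim(\bar u\varsigma)(x)$ and $\int\rho(x-y)|w(y)-\bar u(x)^m|\dd y\lesssim Y(x)$.
\item If $|\phi|\lesssim\rho$ and $\int\phi=0$, then
\[
|\phi*u|\lesssim\bar u\varsigma,\qquad|\phi*w|\lesssim Y,\qquad|\phi*w-m\bar u^{m-1}\phi*u|\lesssim V .
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $s,k\ge0$ let $B(s,k)=s^m-k^m-mk^{m-1}(s-k)$. Then $B(s,k)\sim|s^{m/2}-k^{m/2}|^2$. Indeed, both sides are homogeneous of degree $m$, are positive for $s\ne k$, and vanish exactly to second order at $s=k>0$. Moreover,
\[
\int\rho(x-y)B(u(y),k)\dd y=\int\rho(x-y)B(u(y),\bar u(x))\dd y+B(\bar u(x),k).
\]
Hence $V(x)\sim\inf_{k\ge0}\int\rho(x-y)|g(y)-k|^2\dd y$. This implies (i), since $\rho(\cdot+e)\sim\rho$ for $|e|\le2$.

The first integral in (ii) equals $2\int\rho(x-y)(\bar u(x)-u(y))_+\dd y$. Now use $(1-s)_+\le\min\{1,2|1-s^{m/2}|\}$ and Cauchy--Schwarz. The second bound in (ii) follows from $w=g^2$ and Cauchy--Schwarz. The first two bounds in (iii) follow from (ii). The last expression in (iii) equals $|\int\phi(x-y)B(u(y),\bar u(x))\dd y|$.
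\end{proof}

Let $\omega(y)=\|\Delta_yu_+^{m/2}\|_{L^2_{t,x}}^2$, where $u$ is the solution to \eqref{pme}. The key point of the next lemma is that $C$ does not depend on $\delta$.

\begin{lem}\label{entropy}
There is $C=C(d,a,m)$ such that, for every $\delta\in(0,1)$,
\begin{equation}\label{U}
\int_{\delta<|y|<1}\frac{\omega(y)}{|y|^{d+a}}\dd y\le C_\delta M+C\int\rho(y)\omega(y)\dd y .
\end{equation}
\end{lem}

\begin{proof}
Since $(u_+^\eps)^{m/2}\to u_+^{m/2}$ in $L^2_{t,x}$, it suffices to prove \eqref{U} for $u_+^\eps$ with $\eps$ small depending on $\delta$. In this proof we denote that function by $u$. Times at which $u(t)=0$ contribute nothing below and are ignored. Put $\Omega=\int\rho\omega$, so that $\iint V\lesssim\Omega$ by Lemma \ref{var}(i).

\step{Step 1: Entropy relative to the local mean.} Let $N$ be large, $z=u/\bar u$ and $\hat z=\max\{1/N,\min\{z,N\}\}$. All implicit constants will be independent of $N$ and $\eps$. Define $\eta\ge0$ by $\eta(1)=0$ and $\eta'(z)=\log\hat z$. Then $z\eta'(z)-\eta(z)=\hat z-1$, so
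\[
\frac{\mathrm d}{\mathrm dt}\int\bar u\,\eta(z)=\int\log\hat z\;\partial_tu-(\hat z-1)\,\partial_t\bar u .
\]
Since $\bar u\,\eta(z)\le|u-\bar u|\log N$, the equation gives
\begin{equation}\label{ent}
\iint\big[\log\hat z\;L^\eps w-(\hat z-1)\,\rho*L^\eps w\big]\dd x\dd t\lesssim NM .
\end{equation}
Let $\zeta$ be a smooth radial cutoff with $\1_{B_1}\le\zeta\le\1_{B_2}$. Put $J_0=\zeta J\1_{|y|>\eps}$, $J_\infty=(1-\zeta)J$ and $\ell=\int J_\infty$. Then $L^\eps w=L_0w+\ell w-J_\infty*w$, where $L_0$ has the kernel $J_0$.

We have $\log\hat z\le\hat z-1$. Distinguishing $z\ge1$ from $z\le1$, we also have $z^m\log\hat z\ge\hat z\log\hat z\ge\hat z-1$. As $J_\infty*w\ge0$, the integrand in \eqref{ent} is at least
\[
\log\hat z\;L_0w-(\hat z-1)\big[\phi_0*w+\ell\,(\rho*w-\bar u^m)\big],\qquad\phi_0:=L_0\rho+J_\infty-\rho*J_\infty .
\]
Here $\int\phi_0=0$, and we claim $|\phi_0|\lesssim\rho$. For $L_0\rho$ this holds because $J_0$ is even and $|\nabla^2\rho|\lesssim\rho$. In $\int\rho(y')(J_\infty(y)-J_\infty(y-y'))\dd y'$, the difference is $O(|y'|^{a/2}\rho(y))$ for $|y'|\le|y|/2$. The remaining region contributes $O(\jp y^{-3a/2}J_\infty(y)+\ell\rho(y))$. This proves the claim. By Lemma \ref{var}, the square bracket is $O(Y)$.

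Lemma \ref{var}(iii) with $\phi=\nabla\rho$ gives $|\nabla\log\bar u|\lesssim\varsigma$. Together with (i) and (ii), this gives $\int_{B_1(x)}|z-1|\lesssim\varsigma(x)$. Hence $\int|z-1|Y\lesssim\int\varsigma Y\lesssim\int V$, and
\begin{equation}\label{short}
\iint\log\hat z\;L_0w\dd x\dd t\lesssim NM+\Omega .
\end{equation}

\step{Step 2: Good pairs.} At each time, $\int\log\hat z\,L_0w=\iint_{u(x)>u(y)}Q\,J_0(x-y)$, where
\[
Q=(w(x)-w(y))(\log\hat z(x)-\log\hat z(y)).
\]
Call a pair with $u(x)>u(y)$ \emph{good} if $z(x)\ge2/N$ and $z(y)\le N/2$. For $|x-y|\le2$ put
\[
\xi=\log\frac{u(x)}{u(y)}\in(0,\infty],\qquad\lambda=\Big|\log\frac{\bar u(x)}{\bar u(y)}\Big|\lesssim|x-y|\,\varsigma(x).
\]
Then $w(x)-w(y)\sim w(x)\min\{1,\xi\}$ and $|g(x)-g(y)|^2\sim w(x)\min\{1,\xi\}^2$.

If $\xi\le2\lambda$, both $|Q|$ and $|g(x)-g(y)|^2$ are $O(w(x)\lambda^2)$. If $\xi>2\lambda$, then $\log z(x)-\log z(y)\ge\xi/2$, so $Q\ge0$. For a good pair we then also have $\log\hat z(x)-\log\hat z(y)\ge\min\{\xi/2,\log2\}$. In all cases,
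\[
c\,|g(x)-g(y)|^2\1_{\rm good}\le Q+Cw(x)\varsigma(x)^2|x-y|^2 .
\]
Since $\varsigma$ is comparable at nearby points, $\int w\varsigma^2\lesssim\int(\rho*w)\varsigma^2\lesssim\int(\bar u^m+V)\varsigma^2\lesssim\int V$. So \eqref{short} gives
\[
\mathcal G:=\int_0^T\!\!\iint_{{\rm good},\ \eps<|x-y|<1}\frac{|g(x)-g(y)|^2}{|x-y|^{d+a}}\lesssim NM+\Omega .
\]

\step{Step 3: The other pairs.} Let $u(x)>u(y)$ and $\delta<|x-y|<1$. We use $|g(x)-g(y)|^2\le w(x)$. If $z(x)<2/N$, then $w(x)\lesssim N^{-m}|g(x)-\bar u(x)^{m/2}|^2$. By Lemma \ref{var}(i), such pairs contribute $O(\delta^{-a}N^{-m}\Omega)$ to the left side of \eqref{U}.

Let $c_1>0$ be such that $\bar u(y)\ge c_1\bar u(x)$ whenever $|x-y|\le1$. If $z(y)>N/2$, then $z(x)\ge c_1N/2$. Fix any $x$ with the latter property. By Chebyshev's inequality, all $y'\in B_1(x)$ outside a set of measure $O(1/N)$ satisfy $u(y')\le c_1N\bar u(x)/4$. For these $y'$ we have $u(y')\le u(x)/2$, and the pair $(x,y')$ is good. They fill at least half of the annulus $R/2<|x-y'|<R$, where $R=C_1N^{-1/d}$ and $C_1$ is a large constant. For $2\eps<R<1$ we conclude that
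\[
N^{a/d}\iint_{z\ge c_1N/2}w\dd x\dd t\lesssim\mathcal G .
\]
Hence the pairs with $z(y)>N/2$ contribute $O(\delta^{-a}N^{-a/d}\mathcal G)$. We obtain \eqref{U} by choosing $N$ so large that $N^{-m}+N^{-a/d}\le\delta^a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
It suffices to treat $u_+$, which we again denote by $u$.

\step{Step 1: The power $\mu=m/2$.} Let $d_j=2^{ja}\sup_{|h|\le2^{-j}}\omega(h)$ for $j\in\Z$. Since $\sqrt\omega$ is even and subadditive, $d_j\lesssim\int_{2^{-j}<|y|<2^{1-j}}\omega(y)|y|^{-d-a}\dd y$. Apply Lemma \ref{entropy} with $\delta=2^{-2n}$ to the solution rescaled by $(t,x)\mapsto(2^{-ja}t,2^{-j}x)$. This gives
\[
\sum_{i=j+1}^{j+2n}d_i\le C_nM+C\sum_{l\ge0}2^{-la/2}d_{j-l},
\]
with $C$ independent of $n$. Put $A_k=d_{k+1}+\dots+d_{k+n}$. The left side dominates $A_k$ whenever $k-n<j\le k$. Averaging over these $j$ yields
\[
A_k\le C_nM+\frac Cn\sum_{l\ge0}2^{-la/2}A_{k-n-l}.
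\]
Since $g\in L^2_{t,x}$, the supremum of $A_k$ over $k\le k_0$ is finite for every $k_0$. For $n=n(d,a,m)$ large we can absorb the last term, and we obtain
\begin{equation}\label{quad}
\|\Delta_hg\|_2^2\lesssim M|h|^a .
\end{equation}

\step{Step 2: The power $\mu=m$.} Define $\bar u_r,V_r,\varsigma_r$ as before, with $\rho_r=r^{-d/a}\rho(r^{-1/a}\cdot)$ in place of $\rho$. By Lemma \ref{var}(i), \eqref{quad} and $\int\rho(y)|y|^a\dd y<\infty$,
\[
\iint V_r\dd x\dd t\lesssim Mr .
\]
For $k=2,3$, the inverse Fourier transform of $|\xi|^{ka}e^{-|\xi|^a}$ has mean zero and is $O(\jp y^{-d-ka})$. So the rescaled Lemma \ref{var}(iii) applies to the kernels of $(rL)^kP_r$. It also applies to $r\partial_r\rho_r$. With $Z=L^2P_ru$ and $\beta=m\bar u_r^{m-1}$, we get
\begin{equation}\label{para}
|L^2P_rw-\beta Z|\lesssim\frac{V_r}{r^2},\qquad|L^3P_rw+\beta\partial_rZ|\lesssim\frac{V_r}{r^3},\qquad|\partial_r\beta|\,|Z|\lesssim\frac{\bar u_r^m\varsigma_r^2}{r^3}\le\frac{V_r}{r^3}.
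\end{equation}
Applying $L^2P_r$ to the equation therefore gives a transport equation in $(t,r)$,
\[
\partial_tZ-\beta\,\partial_rZ=E_r,
\]
where the measure $E_r$ on $(0,T)\times\R^d$ has total variation $O(Mr^{-2})$. Also $\|Z|_{t=0}\|_{L^1_x}\lesssim Mr^{-2}$.

For fixed $(x,r)$, the function $Z$ is continuous and of bounded variation in $t$. Apply the chain rule to $\sqrt{Z^2+\alpha^2}-\alpha$ and integrate over $t$, $x$ and $r\in(r_0,r_1)$. Integrating by parts in $r$ and letting $\alpha\downarrow0$, we find from \eqref{para} that
\[
\iint\beta|Z|\Big|_{r=r_0}\dd x\dd t\le\iint\beta|Z|\Big|_{r=r_1}\dd x\dd t+CM\int_{r_0}^{r_1}\frac{\mathrm dr}{r^2}.
\]
The first term on the right tends to zero as $r_1\to\infty$, since $u\in L^1\cap L^\infty$. The first bound in \eqref{para} now gives $\|\Pi_rw\|_1\lesssim Mr$. The second derivatives of the stable density are integrable, so \eqref{repro} yields
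\begin{equation}\label{maxreg}
\|\Delta_h^2w\|_1\lesssim M\int_0^\infty\min\{1,|h|^2r^{-2/a}\}\dd r\lesssim M|h|^a .
\end{equation}

\step{Step 3: All powers.} For $\theta=\mu/m\in(0,1]$ and $w_0,w_1,w_2\ge0$,
\[
|w_0^\theta-2w_1^\theta+w_2^\theta|^{1/\theta}\le C_\theta\big(|w_0-2w_1+w_2|+|\sqrt{w_0}-\sqrt{w_1}|^2+|\sqrt{w_1}-\sqrt{w_2}|^2\big).
\]
To see this, normalize $\max w_i=1$. If $\min w_i\le1/2$, the right side is bounded below. Otherwise use Taylor's formula at $w_1$ and $1/\theta\ge1$. The theorem now follows from \eqref{quad} and \eqref{maxreg}.
\end{proof}

\section{Existence for measurable kernels}

Let $L_n=n(1-P_{1/n})$. This is a bounded jump operator with kernel $K_n=np_{1/n}$. Let $\Phi_n(v)=\int_0^v\min\{b,n\}$. Theorem \ref{exist} is the case $S_n=S$ of the following statement.

\begin{prop}\label{approx}
Let $S_n\to S$ in $L^1_{t,x}$, and let $u_n\in W^{1,1}(0,T;L^1)$ solve the Lipschitz ordinary differential equation $\partial_tu_n+L_n\Phi_n(u_n)=S_n$, $u_n(0)=u_0$. Then a subsequence converges a.e.\ to some $u$, and $\chi(u,v)$ is a generalized kinetic solution to \eqref{eq}.
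\end{prop}

\begin{proof}
As in \cite{AAO}, put
\begin{equation}\label{diss}
q_n(t,x,v)=\int|\Phi_n(u_n(y))-\Phi_n(v)|\,\1_{\{v\text{ between }u_n(x)\text{ and }u_n(y)\}}K_n(x,y)\dd y .
\end{equation}
Differentiation in $v$ shows that $\chi_n=\chi(u_n,v)$ satisfies
\begin{equation}\label{kinn}
\partial_t\chi_n+\Phi_n'L_n\chi_n=\partial_vq_n+\delta_{v=u_n}S_n .
\end{equation}
Integrating over half-lines in $v$, we see that $u_n$ is bounded in $L^\infty_tL^1_x$ and that
\[
\iint q_n(t,x,v)\dd x\dd t\le\int_{|u_0|>|v|}|u_0|+\iint_{|u_n|>|v|}|S_n|\qquad\text{for a.e. }v.
\]
The right side is bounded. It tends to zero as $|v|\to\infty$ uniformly in $n$, because $(S_n)$ is equi-integrable.

Let $u_n^k$ be the truncation of $u_n$ at height $k$, and let $n$ be large. Assumption \ref{ass}(ii) implies $|\Phi(v)-\Phi(v')|\gtrsim|v-v'|^m$, so
\[
\int_{-k}^kq_n\dd v\gtrsim\int|u_n^k(x)-u_n^k(y)|^{m+1}K_n(x,y)\dd y .
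\]
By \eqref{CK}, $p_s\lesssim sK_n$ for $n\ge1/s$. Hence $\|u_n^k-P_su_n^k\|_{m+1}^{m+1}\le Cks$. For fixed $s$, the functions $P_su_n^k$ are bounded and equicontinuous in $x$. They are also bounded in $BV(0,T;L^1)$, by \eqref{kinn} integrated over $|v|<k$ and the uniform boundedness of $P_sL_n$ on $L^1$. So $(u_n^k)_n$ is precompact in $L^1_{\rm loc}$. Since $|\{|u_n|>k\}|\le C/k$, a subsequence of $u_n$ converges a.e.

Along a further subsequence, $q_n$ converges vaguely to a measure $q$ satisfying Definition \ref{def}(iii). For $\psi=P_s\varphi$ we have $L_n\psi\to L\psi$ uniformly, and all the test functions involved vanish at infinity. So \eqref{kinn} passes to the limit \eqref{kin}.
\end{proof}

\section{Counterexamples}

\begin{proof}[Proof of Theorem \ref{sharp}\textup{(i)}]
Fix $a/2<\gamma<\sigma'<\min\{\sigma,1\}$. We first work in dimension one. Let $\E_0$ and $L_0$ be the form and the operator with kernel $|x-y|^{-1-a}$.

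\step{Step 1: The solution.} Let $N$ be a large multiple of $16$ and $B$ an integer such that
\[
N^\gamma\ge2,\qquad N^{\sigma'-\gamma}>4,\qquad80N^{a-2\gamma}\le\tfrac12,\qquad3N^{1-\gamma}+1\le B\le5N^{1-\gamma}\le N/16 .
\]
For an interval $I$, let $I[s,t]$ be the image of $[s,t]$ under the increasing affine map $[0,1]\to I$. Put $I^\circ=I[\frac18,\frac78]$, $I^-=I[\frac18,\frac14]$ and $I^+=I[\frac34,\frac78]$. The \emph{children} of $I$ are the $N/4$ intervals of length $|I|/N$ that tile $I[\frac38,\frac58]$. Let $\I_0=\{[0,1]\}$, and let $\I_{n+1}$ consist of the children of the members of $\I_n$. Members of $\I_n$ have length $\ell_n=N^{-n}$.

Choose $\phi\in C_c^\infty((0,1))$ with $0\le\phi\le1$ and $\phi(x)=x$ on $[\frac18,\frac78]$, and let $\phi_I$ be its affine transplant to $I$. Set
\[
W=\sum_{n\ge0}h_n\sum_{I\in\I_n}\phi_I,\qquad h_n=\ell_n^\gamma .
\]
Then $W\in C_c^\gamma\subset H^{a/2}$. Let $I\in\I_n$. On $I^\circ$ the earlier generations of the sum are increasing, and the later ones add up to a function with values in $[0,2h_{n+1}]$. Hence
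\begin{equation}\label{mono}
W(x)-W(y)\ge h_{n+1}\quad\text{on }\ \Omega_I:=\{(x,y)\in I^\circ\times I^\circ:x-y\ge(B-1)\ell_{n+1}\}.
\end{equation}
The sets $\Omega_I$, over all generations, are pairwise disjoint, and $\Omega_I\supset I^+\times I^-$. So the $W^{\sigma',1}$ seminorm of $W$ is at least $c_N(N/4)^nh_n\ell_n^{1-\sigma'}=c_N(N^{\sigma'-\gamma}/4)^n$ for each $n$. Thus $W\notin W^{\sigma',1}$.

For $\psi\in C_c^\infty(\R)$ put $\|\psi\|_*=\int|\psi|\jp x^{-1-a}\dd x$ and
\[
\mathcal N(\psi)=\frac12\iint\frac{\big[(W(x)-W(y))(\psi(x)-\psi(y))\big]_-}{|x-y|^{1+a}}\dd x\dd y ,
\]
where $s_-=\max\{-s,0\}$. In the next two steps we prove
\begin{equation}\label{HB}
\E_0(W,\psi)\le C_*\big(\mathcal N(\psi)+\|\psi\|_*\big)
\end{equation}
with $C_*$ independent of $\psi$. Let $\psi_I$ be the mean of $\psi$ over $I$, let $o(I)$ be the mean of $|\psi-\psi_I|$ over $I$, and put $e_n=h_n\ell_n^{1-a}\sum_{I\in\I_n}o(I)$.

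\step{Step 2: Oscillations control the energy.} Let $I=I_n\subset\dots\subset I_0$ be a chain of ancestors, and $I_{n+1}=\emptyset$. We have $\E_0(\phi_I,\psi)=\int(\psi-\psi_I)L_0\phi_I$ and $|L_0\phi_I|\lesssim\ell_n(\ell_n+\dist(\cdot,I))^{-1-a}$. The latter is at most $C_N\ell_n\ell_k^{-1-a}$ on $I_k\setminus I_{k+1}$, and at most $C\ell_n\jp x^{-1-a}$ outside $I_0$. Since $|\psi_{I_{k+1}}-\psi_{I_k}|\le No(I_k)$, we obtain
\[
|\E_0(\phi_I,\psi)|\le C_N\ell_n\Big(\|\psi\|_*+\sum_{k\le n}\ell_k^{-a}o(I_k)\Big).
\]
A member of $\I_k$ has at most $\ell_k/\ell_n$ descendants in $\I_n$. Multiplying by $h_n$ and summing over $I$ and $n$, we get
\[
\E_0(W,\psi)\le C_N\Big(\|\psi\|_*+\sum_ke_k\Big).
\]

\step{Step 3: Decay of the oscillations.} Fix $I\in\I_n$ and put $d_I=\ell_{n+1}^{-2}\iint_{\Omega_I}(\psi(x)-\psi(y))_-$. Let $Q_i=I[\frac{i-1}N,\frac iN]$ and $\psi_i=\psi_{Q_i}$. The children of $I$ are the $Q_i$ with $3N/8<i\le5N/8$. For these $i$ we have $Q_i\times Q_{i-B}\subset\Omega_I$, so
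\[
o(Q_i)\le\frac2{|Q_i|}\int_{Q_i}|\psi-\psi_{i-B}|\le2(\psi_i-\psi_{i-B})+4d_I .
\]
The sum of these differences telescopes to $B$ means minus $B$ other means, all with indices $5N/16<i\le5N/8$. For such $i$, both $I^+\times Q_i$ and $Q_i\times I^-$ lie in $\Omega_I$. Hence $\psi_{I^-}-d_I\le\psi_i\le\psi_{I^+}+d_I$. Since $\psi_{I^+}-\psi_{I^-}\le8o(I)$, we find
\[
\sum_{Q\text{ child of }I}o(Q)\le16B\,o(I)+2Nd_I .
\]
Therefore
\[
e_{n+1}\le80N^{a-2\gamma}e_n+C_Nh_n\ell_n^{1-a}\sum_{I\in\I_n}d_I .
\]
By \eqref{mono} and the disjointness of the $\Omega_I$, the last terms sum over $n$ to at most $C_N\mathcal N(\psi)$. As $80N^{a-2\gamma}\le\frac12$ and $e_0\lesssim\|\psi\|_*$, this proves \eqref{HB}.

\step{Step 4: The kernel.} Consider the functionals on $C_c^\infty(\R)$ of the form
\[
\psi\mapsto\frac12\iint A(x,y)\frac{(W(x)-W(y))(\psi(x)-\psi(y))}{|x-y|^{1+a}}\dd x\dd y-\int S_1\psi\dd x,
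\]
where $A$ is measurable and symmetric, $1\le A\le1+C_*$, and $|S_1|\le C_*\jp x^{-1-a}$. They form a convex set. By the Banach--Alaoglu theorem, this set is compact in the topology of pointwise convergence. For each $\psi$, the smallest of their values is $\E_0(W,\psi)-C_*\mathcal N(\psi)-C_*\|\psi\|_*$, which is nonpositive by \eqref{HB}. By the Hahn--Banach separation theorem, the set contains $0$. Fix a corresponding pair $(A,S_1)$. For $d=1$ we take $K=A|x-y|^{-1-a}$ and $w=W$, so that $Lw=S_1$.

For $d\ge2$ take $K=A(x_1,y_1)|x-y|^{-d-a}$ and $w(x)=W(x_1)\zeta(x')$, with $0\le\zeta\in C_c^\infty(\R^{d-1})$ and $\zeta\ne0$. Truncate the kernel to $|x_1-y_1|>\eps$, integrate in $y'$ and let $\eps\to0$. This gives, in the weak sense,
\[
Lw(x)=c\,S_1(x_1)\zeta(x')+\int W(x_1+y_1)A(x_1,x_1+y_1)\frac{2\zeta(x')-\zeta(x'+y')-\zeta(x'-y')}{2|y|^{d+a}}\dd y .
\]
Both terms lie in $L^1\cap L^\infty$. Integration in $x'$ shows that $w\notin W^{\sigma',1}$.

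\step{Step 5: Conclusion.} The map $\Phi$ is a locally Lipschitz homeomorphism of $\R$, so $u=\Phi^{-1}(w)\in C_c$. For large $n$, Proposition \ref{approx} applies with $u_n=u$ and $S_n=L_nw=n\int_0^{1/n}P_sLw\dd s$, which tends to $Lw$ in $L^1$. So $\chi(u,v)$ is a generalized kinetic solution. If $u\in W^{\sigma,p}$, then $u\in W^{\sigma',1}$ by compact support. Then $w=\Phi(u)\in W^{\sigma',1}$, a contradiction.
\end{proof}

For the second example we average two kinetic functions. Their difference is built up slowly and is then converted quickly into oscillations of length $h$. We do this at many different heights at once.

\begin{proof}[Proof of Theorem \ref{sharp}\textup{(ii)}]
Let $L=(-\Delta)^{a/2}$ and $G(x)=|x|^{a-d}$, so that $LG=0$ away from the origin. We use the elementary bound
\begin{equation}\label{symbol}
|L\phi(x)|\lesssim\ell^{-a}G(x)\quad\text{if }|\phi|\le G\text{ on }\R^d,\quad|\nabla^2\phi|\le\ell^{-2}G\text{ on }B_\ell(x),\quad\ell\le|x|/2 .
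\end{equation}
Fix a smooth $\zeta$ with $\1_{B_{1/2}}\le\zeta\le\1_{B_1}$. For $R_*\ge4$ put $G_*=G\,(\zeta(\cdot/2R_*)-\zeta)$, which equals $G$ on $\{1\le|x|\le R_*\}$. The function $L((1-\zeta)G)$ is $O(\jp x^{-d-a})$. By scaling and \eqref{symbol}, $\|LG_*\|_1\lesssim1$ and $|LG_*|\lesssim|x|^{-d}$, uniformly in $R_*$.

\step{Step 1: Mixtures.} Let $u^1\ge u^2\ge0$ be Lipschitz in $t$, with $u^1(0)=u^2(0)$. Suppose that $w^i=(u^i)^m$ is bounded in $C^2_x$ and that $\frac12G_*\le w^i\le2G_*$. Put $S^i=\partial_tu^i+Lw^i$. Truncating the kernel and passing to the limit shows that $\chi(u^i,v)$ satisfies \eqref{kinn} for $L$, $\Phi$ and $S^i$, with the dissipation $q^i$ given by \eqref{diss} for the kernel $J$. Hence $f=\frac12(\chi(u^1,v)+\chi(u^2,v))$ satisfies \eqref{kin} with
\[
S=\tfrac12(S^1+S^2),\qquad q=\tfrac12(q^1+q^2)-\tfrac14(S^1-S^2)\1_{u^2<v<u^1};
\]
see Remark \ref{compat} for the test functions. If $u^2(x)<v<u^1(x)$, then $x\in\supp G_*$ and
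\[
q^1+q^2=\int\big[(v^m-w^1(y))_++(w^2(y)-v^m)_+\big]J(x-y)\dd y\ge c_0|x|^{-d},
\]
with $c_0=c_0(d,a)>0$. Indeed, within distance $C|x|$ of $x$ there are two sets of measure $\sim|x|^d$ such that $w^2\ge2cG(x)$ on the first and $w^1\le cG(x)$ on the second. So $f$ is a generalized kinetic solution as soon as
\begin{equation}\label{crit}
S^1-S^2\le c_0|x|^{-d}.
\end{equation}
We write $u=\frac12(u^1+u^2)$ and $w=\frac12(w^1+w^2)$, so that $S=\partial_tu+Lw$.

Our base state is $w^{1,2}=(1\pm\alpha)G_*$, where $\alpha\in(0,\frac14)$ is fixed so that $2\alpha|LG_*|\le\frac{c_0}2|x|^{-d}$. It can be reached from $w^1=w^2=G_*$ without violating \eqref{crit}, by increasing the parameter slowly from $0$ to $\alpha$ during a time $T_0(R_*)$.

Where $G_*=G$, the base state has $u=U:=c_\alpha G^{1/m}$ and $w=G$. By the inverse function theorem and homogeneity, nearby states are given by
\[
u^i=U\,\Xi^i(u/U,w/G),
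\]
with $\Xi^i$ smooth near $(1,1)$. Strict convexity of $v^m$ gives $\partial_2(\Xi^1-\Xi^2)>0$. So we may prescribe small perturbations of $u$ and $w$.

\step{Step 2: A periodic perturbation.} Fix cutoffs $\zeta_0,\zeta_1\in C_c^\infty(\R^d\setminus\{0\};[0,1])$ with $\zeta_0\ne0$ and $\zeta_1=1$ near $\supp\zeta_0$. Let $\zeta_2=\zeta(\cdot/R_0)-\zeta(R_0\,\cdot)$ with $R_0$ large. For small $h>0$, let $I$ be the interval of length $h^a$ centred at $1/2$. Fix $0\ne\theta\in C_c^\infty((-\frac12,\frac12))$, and define $1$-periodic functions by
\[
\theta_h(t)=\theta\big(h^{-a}(t-\tfrac12)\big),\qquad\Theta''=h^{-a}\1_I-1,\qquad\Theta(0)=\Theta'(0)=0\qquad(0\le t\le1).
\]
By symmetry, $\Theta(1)=\Theta'(1)=0$. Also $|\Theta|,|\Theta'|\le1$. With $\phi_h=\zeta_0\cos(x_1/h)$, $\eps>0$ and $B\ge1$, put
\[
\tilde u=\eps\big(\theta_h\phi_h+B\Theta\,\zeta_2L\zeta_1\big),\qquad\tilde w=-\eps\big(h^a\theta_h'\phi_h+B\Theta'\zeta_1\big).
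\]
The product rule for $L$ gives $\|(1-h^aL)\phi_h\|_1\to0$ as $h\to0$. Also $\Delta^2_{\pi he_1}\cos(x_1/h)=4\cos(x_1/h)$. Hence, as $h\to0$,
\begin{equation}\label{cost}
\begin{gathered}
\int_0^1\|\partial_t\tilde u+L\tilde w\|_{L^1_x}\dd t\le\eps B\|(1-\zeta_2)L\zeta_1\|_1+o(1),\\
\int_0^1\!\!\int_{\supp\zeta_0}|\Delta_{\pi he_1}^2(U+\tilde u)|^m\dd x\dd t\ge c\,\eps^mh^a .
\end{gathered}
\end{equation}

The \emph{copy at radius $R$} is obtained by using $h/R$ in place of $h$ and rescaling:
\[
R^{\frac{a-d}m}\tilde u(t/\tau_R,x/R),\qquad R^{a-d}\tilde w(t/\tau_R,x/R),\qquad\tau_R=R^{d+\frac{a-d}m}.
\]
This rescaling fixes $U$ and $G$. It leaves both bounds in \eqref{cost} unchanged, when they are read as averages over one period.

Given $N$, choose $R_0$ with $\|(1-\zeta_2)L\zeta_1\|_1\le1/N$. Then choose $N$ radii and $R_*$ so that the $N$ copies have disjoint spatial supports in $\{1<|x|<R_*\}$. Starting at time $T_0$, add all the copies to the base state $(u,w)$, and define $u^i$ by $\Xi^i$ on their supports.

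\step{Step 3: Verification of \eqref{crit}.} In this step the constants are independent of $N,R_0,R_*,h,\eps,B$, as long as $\eps B$ is small. Let $F$ be the union, over all periods and copies, of the sets corresponding to $I\times\{\zeta_1=1\}$.

The terms containing $B$ perturb $u/U$ and $w/G$ by functions whose $j$-th spatial derivatives are $O(\eps B|x|^{-j})$ for $j\le2$. By \eqref{symbol}, they change $Lw^i$ by $O(\eps B|x|^{-d})$. The oscillating terms cause a further change of $w^i$, which is $O(\eps G)$ and has second derivatives $O(\eps h^{-2}G)$. This further change vanishes on $B_{c|x|}(x)$ if $(t,x)\notin F$. By \eqref{symbol}, it alters $Lw^i$ by $O(\eps|x|^{-d}+\eps h^{-a}G\1_F)$.

For the time derivatives, we have at unit radius
\[
|\partial_t\tilde u|\le C\eps h^{-a}\1_F+C\eps B\jp x^{-d-a},\qquad\partial_t\tilde w\le\eps B\zeta_1+\eps(C-B)h^{-a}\1_F .
\]
Using $\partial_2(\Xi^1-\Xi^2)\ge c>0$ and rescaling, we arrive at
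\[
S^1-S^2\le\Big(\frac{c_0}2+C\eps B\Big)|x|^{-d}+\eps\,(C-cB)\,h^{-a}G\,\1_F .
\]
Fix first $B$ large and then $\eps$ small, both independently of $N$. Then \eqref{crit} and the other hypotheses of Step 1 hold.

\step{Step 4: Conclusion.} Take $T$ large depending on $N$, and then $h$ small. By \eqref{cost} and $\|LG_*\|_1\lesssim1$,
\[
M\le CT,\qquad\|\Delta_{\pi he_1}^2u\|_m^m\ge cNTh^a,
\]
with $c$ and $C$ independent of $N$. The scalings $u\mapsto\lambda u(\lambda^{m-1}R^at,Rx)$ preserve the class of generalized kinetic solutions and the ratio $\|\Delta_h^2u\|_m^m/(M|h|^a)$. They allow us to normalize $T=M=1$. Since $h$ may be taken arbitrarily small and $N$ is arbitrary, the claim follows.
\end{proof}

\end{document}
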